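\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ho}{\hat\omega}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the local limit theorem]{A short proof of the local limit theorem for fast-slow partially hyperbolic systems}
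\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local limit theorem of De Simoi and Liverani for fully coupled fast-slow maps of the two-torus with expanding fast dynamics. The hypotheses are the same, the range of times is larger, and the small powers lost in the error term are replaced by logarithms. The argument rests on a scalar recursion for the characteristic function. It needs no large deviations, no complex standard pairs and no products of slowly varying transfer operators.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the maps $(x,\theta)\mapsto(f(x,\theta),\theta+\ve\omega(x,\theta))$ of the two-torus, where each $f(\cdot,\theta)$ is expanding. Over times of order $\ve^{-1}$ the slow variable $\theta$ follows an averaged differential equation, with Gaussian fluctuations of size $\sqrt\ve$. The principal new result of De Simoi and Liverani in \cite{DL} is that the Gaussian approximation remains valid on intervals of length $\ve$, the size of a single step, with a relative error close to $\sqrt\ve$. We prove this \emph{local limit theorem} in a few pages, with a slightly better error term. The large and moderate deviation estimates that form the other part of \cite{DL} are neither used nor reproved here.

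The theorem is a key input in the study of physical measures and decay of correlations for these maps, both when the center direction is mostly contracting \cite{DL2} and when it is mostly expanding \cite{DFF}. The length of the proofs in this area has been pointed out as an obstacle to treating more realistic models \cite[Section 1]{CL}.

Averaging for fully coupled systems goes back to Anosov \cite{An}. For hyperbolic fast motion, fluctuations and large deviations were studied by Bakhtin \cite{Bak}, Dolgopyat \cite{Do3} and Kifer \cite{Ki}. Local limit theorems are also known for prescribed sequences of expanding maps \cite{DH}, for time-dependent functionals of a Markov process \cite{KY}, and for Birkhoff sums over a fixed partially hyperbolic endomorphism \cite{CF}. These do not address the difficulty met here, namely that the sum under study acts back on the dynamics that generates it. The only proof we know in the present setting is the original one. It occupies Sections 8--13 and the appendices of \cite{DL}, and it draws on the large deviation bounds proved earlier in that paper. It divides time into blocks, carries the Fourier phase along complex standard pairs, expands each block in products of slowly varying transfer operators, and then joins the blocks.

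Three observations shorten the argument. Let $\sigma$ be the frequency dual to $\theta/\ve$.
\begin{enumerate}
\item The Fourier transform of an interval decays like $1/|\sigma|$. At large frequencies it is therefore enough to bound the characteristic function by $\ve$, up to logarithms, whereas \cite{DL} obtains almost $\ve^2$. An error $\ve$ is just what it costs to replace the law of a logarithmically long orbit segment by the law obtained with $\theta$ frozen.
\item If $\theta_k$ is transported to the final time by the averaged flow, the fluctuation accumulated up to time $k$ is a function of $\theta_k$ alone, so no phase has to be carried along. At small frequencies its characteristic function satisfies a scalar recursion in $k$. We freeze $\theta$ only to compute the \emph{increment} in this recursion. The increment has size $\sigma$, and this extra factor makes the accumulated error small enough.
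\item We need only a weak form of Dolgopyat's estimate, which follows from one integration by parts, for all frequencies away from zero at once.
\end{enumerate}

Several ingredients are borrowed. Standard pairs are due to Dolgopyat, see \cite{Do3}, and the use of twisted transfer operators is the method of Nagaev and Guivarc'h \cite{GH}. From \cite{DL} we take the idea of combining the two, the shadowing by a frozen orbit (Sections 4.1 and 9.1 there), and the plan of treating large frequencies by expanding the last stretch of the orbit into products of observables (Section 10). Transport by the averaged flow is nonlinear variation of constants, and a block version appears in \cite[Section 8.1]{DL}. Appendix~\ref{app:dolgo} is a variant of the arguments of \cite{Do1,Do2}. No result of \cite{DL} is assumed. Apart from textbook analysis we quote only the spectral gap of smooth expanding circle maps, in the form \eqref{eq:gap}, and the existence of Selberg's functions, in the form \eqref{eq:selberg}.

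Section~\ref{sec:results} states the results. Section~\ref{sec:pairs} introduces standard pairs and the frozen dynamics. Section~\ref{sec:llt} derives the theorem from two estimates on the characteristic function, which are proved in Sections~\ref{sec:large} and~\ref{sec:small}. The two appendices concern only the frozen maps.

\subsubsection*{\bf Notation}
The letters $C,c$ denote positive constants that may change from line to line. They depend only on $f$, $\omega$, the time horizon $T$ and the constants fixed in Section~\ref{sec:def}, and so do the constants in $\cO(\cdot)$. We always take $\ve$ small enough in terms of these data. We write $|I|$ for the length of an interval, and we set
\[
L=\lceil(\log\ve^{-1})^3\rceil .
\]

\section{The system and the results}\label{sec:results}
Let $\bT=\bR/\bZ$, $f\in\cC^4(\bT^2,\bT)$, $\omega\in\cC^4(\bT^2,\bR)$ and
\[
F_\ve(x,\theta)=(f(x,\theta),\theta+\ve\omega(x,\theta)),\qquad \partial_xf\ge\lambda>1 .
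\]
Write $f_\theta=f(\cdot,\theta)$. As in \cite{DL}, we assume that $\omega(\cdot,\theta)$ is never cohomologous to a constant:
\begin{itemize}
\item[(A1)] there are no $\theta\in\bT$ and $\psi\in\cC^1(\bT,\bR)$ for which $\omega(\cdot,\theta)+\psi-\psi\circ f_\theta$ is constant.
\end{itemize}
We fix a lift of $F_\ve$ to $\bR^2$ and keep the same notation for it. Each $f_\theta$ is then a diffeomorphism of $\bR$, and the derivatives of $f$ are periodic. Put $(x_k,\theta_k)=F_\ve^k(x_0,\theta_0)$. We interpolate the slow variable linearly: for $t=\ve(n+s)$, with $n\ge0$ an integer and $s\in[0,1)$,
\begin{equation}\label{eq:interp}
\theta_\ve(t)=\theta_0+\ve\sum_{k=0}^{n}s_k\,\omega(x_k,\theta_k),\qquad s_0=\dots=s_{n-1}=1,\quad s_n=s .
\end{equation}

\subsection{The averaged dynamics}
Let $h_\theta$ be the invariant probability density of $f_\theta$, and define
\begin{gather*}
\bar\omega(\theta)=\int_\bT\omega(x,\theta)h_\theta(x)\,dx,\qquad \ho(x,\theta)=\omega(x,\theta)-\bar\omega(\theta),\\
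D(\theta)=\int_\bT\ho(x,\theta)^2h_\theta(x)\,dx+2\sum_{k\ge1}\int_\bT\ho(f_\theta^k(x),\theta)\,\ho(x,\theta)h_\theta(x)\,dx .
\end{gather*}
By Appendix~\ref{app:spec}, $\bar\omega'$ and $D$ are Lipschitz and $D\ge c$. Let $\bar\theta(t,\cdot)$ be the flow of $\dot\theta=\bar\omega(\theta)$. Given an initial value $\theta^*$, set
\begin{equation}\label{eq:variance}
\Delta^\ve(t)=\frac{\theta_\ve(t)-\bar\theta(t,\theta^*)}{\sqrt\ve},\qquad
\Sigma_t^2=\int_0^te^{2\int_u^t\bar\omega'(\bar\theta(r,\theta^*))\,dr}D(\bar\theta(u,\theta^*))\,du .
\end{equation}
Then $ct\le\Sigma_t^2\le Ct$ for $0\le t\le T$. Let $\cN_t$ be the centered Gaussian density with variance $\Sigma_t^2$.

\subsection{Local Central Limit Theorem}
The initial point is distributed according to a measure $\mu$ in the class $\cP_\ve(\theta^*)$ of standard families lying within $\cO(\ve)$ of $\{\theta=\theta^*\}$. This class is defined in Section~\ref{sec:def} and contains the class of the same name in \cite{DL}. An example is $\rho(x)dx\times\delta_{\theta^*}$, with $\rho$ smooth and positive.

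\begin{thm}\label{thm:main}
For each $T>0$ there are $C,\ve_0>0$ such that, for all $\ve\in(0,\ve_0)$, $t\in[\sqrt\ve,T]$, $\theta^*,\kappa\in\bR$, $\mu\in\cP_\ve(\theta^*)$ and all compact intervals $I$,
\begin{multline}\label{eq:main}
\left|\frac{\bP_\mu(\Delta^\ve(t)\in\sqrt\ve I+\kappa)}{\sqrt\ve}-\int_I\cN_t(\kappa+\sqrt\ve y)\,dy\right|\\
\le C\sqrt\ve\left[\frac{|I|}{t}+(1+|I|)(\log\ve^{-1})^9\right].
\end{multline}
\end{thm}

We have $|\cN_t'|\le C/t$. So, if $I\subset[-r,r]$, the integral in \eqref{eq:main} equals $\cN_t(\kappa)|I|+\cO(r\sqrt\ve\,|I|/t)$. This gives the theorem in its original form.

\begin{cor}\label{cor:main}
For each $\beta>0$ there is $C_{T,\beta}$ such that, in the setting of Theorem~\ref{thm:main}, if $I\subset[-r,r]$ and $t\ge\ve^{7\beta}$, then
\begin{multline}\label{eq:DL}
\left|\frac{\bP_\mu(\Delta^\ve(t)\in\sqrt\ve I+\kappa)}{\sqrt\ve}-\frac{e^{-\kappa^2/(2\Sigma_t^2)}}{\Sigma_t\sqrt{2\pi}}\,|I|\right|\\
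\le C_{T,\beta}(1+r)\,\ve^{1/2-7\beta}|I|+C_{T,\beta}\,\ve^{1/2-\beta}.
\end{multline}
In particular, \eqref{eq:DL} holds for all $t\in[\ve^{1/2000},T]$ when $\beta\ge1/14000$.
\end{cor}

\begin{rem}
Inequality \eqref{eq:DL} is \cite[Theorem 2.8]{DL}. The proof there is written for $\beta\in(1/99,1/32)$, but the statement is printed for all $\beta>0$ and $t\in[\ve^{1/2000},T]$, and it does not display the dependence on $r$. Our two provisos lose nothing, because without them the inequality is false for every system. Indeed, the two choices
\[
(I,\kappa)=([0,1],\,2\Sigma_t)\quad\text{and}\quad(I,\kappa)=([q,q+1],\,2\Sigma_t-q\sqrt\ve)
\]
describe the same event, while for $1\le q\le\Sigma_t/\sqrt\ve$ the two values of $\cN_t(\kappa)$ differ by at least $cq\sqrt\ve/t$. Taking $q=1$ shows that \eqref{eq:DL} requires $t\ve^{-7\beta}$ to be bounded below. Taking $t=T$ and $q=\Sigma_T/\sqrt\ve$ shows that, for $\beta<1/14$, the bound must depend on the location of $I$.
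\end{rem}

\section{Standard pairs and families}\label{sec:pairs}
\subsection{Definition and invariance}\label{sec:def}
Fix $\delta\in(0,1/2]$ and $c_1,c_2,c_3,C_\star>0$. A \emph{standard pair} $\ell=(G,\rho)$ consists of a real $\cC^2$ function $G$ and a positive $\cC^1$ probability density $\rho$, both defined on an interval $[a,b]$ of length between $\delta/2$ and $\delta$, such that
\[
|G'|\le c_1\ve,\qquad|G''|\le c_2\ve,\qquad|(\log\rho)'|\le c_3 .
\]
We identify $\ell$ with the law of $(x,G(x))$ when $x$ has density $\rho$. A \emph{standard family} is a countable convex combination of standard pairs. It belongs to $\cP_\ve(\theta^*)$ if $|G-\theta^*|\le C_\star\ve$ for all its pairs.

Increasing $c_1,c_2,c_3,C_\star$ only enlarges $\cP_\ve(\theta^*)$. We may thus assume that the next lemma applies and that $C_\star\ge c_1$. Every standard pair then belongs to $\cP_\ve(G(a))$.

\begin{lem}[Invariance]\label{lem:inv}
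If $c_1,c_2,c_3$ are chosen large enough, in this order, then the image under $F_\ve$ of a standard family is a standard family.
\end{lem}
\begin{proof}
Let $f_G(x)=f(x,G(x))$ and $\omega_G(x)=\omega(x,G(x))$. For small $\ve$ we have $f_G'\ge\lambda_1:=(1+\lambda)/2$, and the first two derivatives of $f_G$ and $\omega_G$ are bounded by a constant $K$ depending only on $f$ and $\omega$. The image of $(G,\rho)$ is $(\tilde G,\tilde\rho)$, where $\tilde G\circ f_G=G+\ve\omega_G$ and $\tilde\rho\circ f_G=\rho/f_G'$. Differentiating gives
\[
|\tilde G'|\le\frac{c_1+K}{\lambda_1}\,\ve,\qquad
|\tilde G''|\le\frac{c_2\ve+K\ve+K\|\tilde G'\|_\infty}{\lambda_1^2},\qquad
|(\log\tilde\rho)'|\le\frac{c_3+K}{\lambda_1}.
\]
Since $\lambda_1>1$, large constants are preserved. The new domain has length at least $\delta/2$. Cut it into intervals of length between $\delta/2$ and $\delta$, and normalize $\tilde\rho$ on each.
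\end{proof}

\subsection{Approximation by the frozen dynamics}
Fix a standard pair $\ell=(G,\rho)$ and an integer $0\le m\le L$. Put $\vt=G(a)$. Since $b-a\le1/2$, the function $(G-\vt)/\ve$ extends to some $g\in\cC^2(\bT,\bR)$ with $\|g\|_{\cC^2}\le C$. To an orbit starting on $\ell$ we associate the orbit of $f_\vt$ that has the same fast coordinate at time $m$:
\[
y_k=f_\vt^{\,k-m}(x_m),\qquad z_k=g(y_0)+\sum_{j<k}\omega(y_j,\vt),\qquad 0\le k\le m .
\]
Both $y_k \bmod 1$ and $z_k$ are functions of $y_0\bmod 1$.

\begin{lem}[Freezing]\label{lem:freeze}
For $0\le k\le m$,
\begin{equation}\label{eq:shadow}
|\theta_k-\vt|+|x_k-y_k|\le C\ve L,\qquad\theta_k=\vt+\ve z_k+\cO(\ve^2L^2).
\end{equation}
Moreover, for each $\eta\in(0,1]$ there is $\rho_\eta\in\cC^1(\bT)$ with $\|\rho_\eta\|_{\cC^1}\le C/\eta$ such that, for every bounded measurable $B:\bT\to\bC$,
\begin{equation}\label{eq:law}
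\Big|\bE_\ell B(y_0)-\int_\bT B\rho_\eta\Big|\le C(\ve L^2+\eta)\|B\|_\infty .
\end{equation}
\end{lem}
\begin{proof}
Clearly $|\theta_k-\vt|\le C\ve L$. Hence $\lambda|x_k-y_k|\le|x_{k+1}-y_{k+1}|+C\ve L$, and backward induction from $x_m=y_m$ gives $|x_k-y_k|\le C\ve L$. Inserting these bounds into $\theta_k=\vt+\ve g(x_0)+\ve\sum_{j<k}\omega(x_j,\theta_j)$ completes the proof of \eqref{eq:shadow}.

The images of the graph of $G$ have slope at most $c_1\ve$. Therefore
\[
\frac{dy_0}{dx_0}=\prod_{k<m}\frac{\partial_xf(x_k,\theta_k)+\cO(\ve)}{\partial_xf(y_k,\vt)}=1+\cO(\ve L^2).
\]
On $[a,b]$ the density $\rho$ is bounded and Lipschitz, and $|y_0-x_0|\le C\ve L$. Extend $\rho$ by zero. The density of $y_0$ is then bounded, and it equals $\rho+\cO(\ve L^2)$ outside a $C\ve L$-neighborhood of $\{a,b\}$. So the two densities are $C\ve L^2$-close in $L^1$. Finally, let $\rho_\eta$ be a mollification of $\rho$ on $\bT$ at scale $\eta$. As $\rho$ and its total variation are bounded by $C$, we have $\|\rho_\eta\|_{\cC^1}\le C/\eta$ and $\|\rho-\rho_\eta\|_{L^1}\le C\eta$.
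\end{proof}

Integrals over frozen orbits are computed with the operators
\[
\cL_{\theta,\sigma}u(x)=\sum_{y\in\bT:\,f_\theta(y)=x}\frac{e^{i\sigma\ho(y,\theta)}u(y)}{f_\theta'(y)},\qquad x\in\bT,
\]
through the change of variables formula
\begin{equation}\label{eq:dual}
\int_\bT B(f_\theta^k(y))\,e^{i\sigma\sum_{j<k}\omega(f_\theta^j(y),\theta)}u(y)\,dy=e^{ik\sigma\bar\omega(\theta)}\int_\bT B\,\cL_{\theta,\sigma}^ku .
\end{equation}

\section{Local Limit Theorem}\label{sec:llt}
\subsection{Estimates on the characteristic function}
Let $\mu\in\cP_\ve(\theta^*)$ and $t=\ve(n+s)\in[\ve,T]$, as in \eqref{eq:interp}. We measure the fluctuation in units of $\ve$:
\[
X=\frac{\theta_\ve(t)-\bar\theta(t,\theta^*)}{\ve},\qquad\phi(\sigma)=\bE_\mu e^{i\sigma X},\qquad V=\frac{\Sigma_t^2}{\ve}\ge cn .
\]
The two regimes below are separated by a constant $\sigma_0\in(0,1]$, which is fixed in Section~\ref{sec:small}. The first proposition holds for any choice of it.

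\begin{prop}[Large $\sigma$ regime]\label{prop:large}
If $n\ge L$ and $\sigma_0\le|\sigma|\le\ve^{-3/4}$, then $|\phi(\sigma)|\le C\ve L^2$.
\end{prop}

\begin{prop}[Small $\sigma$ regime]\label{prop:small}
If $0<|\sigma|\le\sigma_0$, then
\[
\big|\phi(\sigma)-e^{-V\sigma^2/2}\big|\le C|\sigma|e^{-cn\sigma^2}+C\ve L^{5/2}\min\{\sqrt n,|\sigma|^{-1}\}.
\]
\end{prop}

\subsection{Proof of the Local CLT}
We use Selberg's functions \cite{Va}. For every compact interval $J$ and $M>0$ there are continuous integrable functions $\psi_\pm$ such that
\begin{equation}\label{eq:selberg}
\psi_-\le\mathbf 1_J\le\psi_+,\qquad\|\psi_\pm-\mathbf 1_J\|_{L^1}=\frac{2\pi}M,\qquad\operatorname{supp}\widehat\psi_\pm\subset[-M,M],
\end{equation}
where $\widehat\psi(\sigma)=\int_\bR e^{-i\sigma y}\psi(y)\,dy$. In particular, $|\widehat\psi_\pm(\sigma)|\le\min\{|J|,2/|\sigma|\}+2\pi/M$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
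Take $J=I+\kappa/\sqrt\ve$ and $M=\ve^{-3/4}$. Let $W$ be a centered Gaussian variable with variance $V$. The left side of \eqref{eq:main} is $\ve^{-1/2}|\bP_\mu(X\in J)-\bP(W\in J)|$. The density of $W$ is at most $C/\sqrt n$, so \eqref{eq:selberg} and Fourier inversion give
\begin{multline*}
|\bP_\mu(X\in J)-\bP(W\in J)|\le\frac C{M\sqrt n}+\max_\pm\big|\bE_\mu\psi_\pm(X)-\bE\psi_\pm(W)\big|\\
\le\frac C{M\sqrt n}+C\int_{-M}^M\min\Big\{|I|+\frac1M,\frac1{|\sigma|}\Big\}\big|\phi(\sigma)-e^{-V\sigma^2/2}\big|\,d\sigma .
\end{multline*}
Since $t\ge\sqrt\ve$, we have $n\ge\ve^{-1/2}/2\ge L$, and the first term is at most $C\ve$. For $|\sigma|\ge\sigma_0$ we have $e^{-V\sigma^2/2}\le\ve$. By Proposition~\ref{prop:large}, these frequencies contribute at most $C\ve L^2\log M\le C\ve L^3$. By Proposition~\ref{prop:small}, the remaining ones contribute at most
\[
C\Big(|I|+\frac1M\Big)\Big(\frac1n+\ve L^{5/2}\log\ve^{-1}\Big)\le C\ve\Big[\frac{|I|}t+(1+|I|)L^3\Big].
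\]
As $L^3\le C(\log\ve^{-1})^9$, this proves \eqref{eq:main}.
\end{proof}

\section{The large \texorpdfstring{$\sigma$}{sigma} regime}\label{sec:large}
All the cancellation comes from the last $L$ steps. The law of the orbit can simply be frozen. The phase is multiplied by $\sigma$, so it must be expanded one order further.

\begin{proof}[\bf Proof of Proposition~\ref{prop:large}]
The law of $(x_{n-L},\theta_{n-L})$ is a standard family, and adding a constant to a random variable does not change the modulus of its characteristic function. It is therefore enough to take $n=L$ and to prove, for a single standard pair $\ell$, that
\[
|\bE_\ell e^{i\sigma Z}|\le C\ve L^2,\qquad Z=\frac{\theta_\ve(t)-\vt}\ve=g(x_0)+\sum_{k=0}^Ls_k\,\omega(x_k,\theta_k).
\]
Here and below we use the notation of Lemma~\ref{lem:freeze}, with $m=L$.

\emph{Step 1: expansion of the phase.} By \eqref{eq:shadow} and Taylor's formula,
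\[
x_{k+1}-y_{k+1}=f_\vt'(y_k)(x_k-y_k)+\ve z_k\,\partial_\theta f(y_k,\vt)+\cO(\ve^2L^2).
\]
Let $K=\lceil\log\ve^{-1}/\log\lambda\rceil$. Solving backward from $x_L=y_L$ gives
\[
x_k-y_k=\ve\xi_k+\cO(\ve^2L^2),\qquad
\xi_k=-\sum_{k\le j<\min\{k+K,L\}}\frac{z_j\,\partial_\theta f(y_j,\vt)}{f_\vt'(y_k)\cdots f_\vt'(y_j)} .
\]
The terms with $j\ge k+K$ have been absorbed in the error, since $\lambda^{-K}\le\ve$ and $|z_j|\le CL$. It follows that $Z=Z_0+\ve R+\cO(\ve^2L^3)$, where $Z_0=z_L+s\,\omega(y_L,\vt)$ and
\[
R=\xi_0\,g'(y_0)+\sum_{k=0}^Ls_k\big[\xi_k\,\partial_x\omega(y_k,\vt)+z_k\,\partial_\theta\omega(y_k,\vt)\big].
\]
We have $|\xi_k|\le CL$, so $|\sigma\ve R|\le C\ve^{1/4}L^2$. Also $|\sigma|\ve^2L^3\le\ve$. Hence
\[
e^{i\sigma Z}=e^{i\sigma Z_0}\sum_{q=0}^4\frac{(i\sigma\ve R)^q}{q!}+\cO(\ve).
\]
The main term is a function of $y_0\bmod1$, bounded by $C$. By \eqref{eq:law} with $\eta=\ve$,
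\begin{equation}\label{eq:reduced}
|\bE_\ell e^{i\sigma Z}|\le C\ve L^2+\sum_{q=0}^4\Big|\int_\bT e^{i\sigma Z_0}R^q\rho_\ve\,dy_0\Big| .
\end{equation}

\emph{Step 2: cancellation.} Expand the sums defining $\xi_k$ and $z_k$. This writes $R$ as a sum of at most $CL^3$ products
\[
A_1(y_{k_1})\cdots A_p(y_{k_p}),\qquad 0\le k_1\le\dots\le k_p\le L,\qquad\|A_j\|_{\cC^1(\bT)}\le C,
\]
each with $p\le K+3$. For $q\le4$, then, $R^q$ is a sum of at most $CL^{12}$ such products with $p\le4K+12$. Write $\cL=\cL_{\vt,\sigma}$ and regard the $A_j$ as multiplication operators. By \eqref{eq:dual}, one product contributes to \eqref{eq:reduced} at most
\[
\big\|\cL^{L-k_p}A_p\cdots A_2\,\cL^{k_2-k_1}A_1\,\cL^{k_1}(e^{i\sigma g}\rho_\ve)\big\|_\infty .
\]
We estimate this in the submultiplicative norm $\|u\|_\sigma=\|u\|_\infty+\|u'\|_\infty/|\sigma|$. We have $\|A_j\|_\sigma\le C$ and $\|e^{i\sigma g}\rho_\ve\|_\sigma\le C/\ve$, while Lemma~\ref{lem:dolgo} gives $\|\cL^k\|_\sigma\le Ce^{-ck/\log\ve^{-1}}$. The powers of $\cL$ add up to $L$, so the contribution is at most
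\[
C^{p+1}\ve^{-1}e^{-cL/\log\ve^{-1}}\le\ve^{-C}e^{-c(\log\ve^{-1})^2}\le\ve^2 .
\]
The sum in \eqref{eq:reduced} is therefore at most $CL^{12}\ve^2\le\ve$.
\end{proof}

\section{The small \texorpdfstring{$\sigma$}{sigma} regime}\label{sec:small}
\subsection{Local equilibrium under an oscillating weight}
For $|\sigma|\le\sigma_1$, let $h_{\theta,\sigma}$ be the leading eigenfunction of $\cL_{\theta,\sigma}$, normalized by $\int_\bT h_{\theta,\sigma}=1$. It is constructed in Lemma~\ref{lem:pert}, along with the constants $\sigma_1>0$ and $\tau\in(0,1)$. The next lemma says that, under the weight $e^{iH(\theta)/\ve}$, the fast variable behaves as if its conditional density given $\theta$ were $h_{\theta,H'(\theta)}$.

\begin{lem}\label{lem:equil}
Let $H\in\cC^1(\bR,\bR)$ satisfy $|H'|\le\sigma_1$ and $\Lip H'\le1$. Let $A:\bT\times\bR\to\bC$ satisfy $\|A\|:=\sup|A|+\Lip A<\infty$, and put
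\[
\langle A\rangle_H(\theta)=\int_\bT A(x,\theta)\,h_{\theta,H'(\theta)}(x)\,dx .
\]
Then, for every standard family $\mu$ and every $k\ge0$,
\[
\Big|\bE_\mu\Big[e^{iH(\theta_k)/\ve}\big(A(x_k,\theta_k)-\langle A\rangle_H(\theta_k)\big)\Big]\Big|\le C\|A\|\,(\tau^{k/2}+\ve L^2).
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:pert}(a) gives $\|\langle A\rangle_H\|\le C\|A\|$. Subtracting $\langle A\rangle_H$ from $A$ and rescaling, we may assume that $\langle A\rangle_H=0$ and $\|A\|\le1$. Let $m=\min\{k,L\}$. The law of $(x_{k-m},\theta_{k-m})$ is a standard family, so it suffices to bound $\bE_\ell[e^{iH(\theta_m)/\ve}A(x_m,\theta_m)]$ for a standard pair $\ell$. Put $\sigma=H'(\vt)$. By \eqref{eq:shadow},
\[
e^{iH(\theta_m)/\ve}A(x_m,\theta_m)=e^{iH(\vt)/\ve}\,e^{i\sigma z_m}A(y_m,\vt)+\cO(\ve L^2).
\]
By \eqref{eq:law} and \eqref{eq:dual}, the expectation has modulus at most
\[
\Big|\int_\bT A(\cdot,\vt)\,\cL_{\vt,\sigma}^m(e^{i\sigma g}\rho_\eta)\Big|+C(\ve L^2+\eta).
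\]
Since $\int_\bT A(\cdot,\vt)h_{\vt,\sigma}=0$, Lemma~\ref{lem:pert}(b) bounds the integral by $C\tau^m/\eta$. Choose $\eta=\tau^{m/2}$ and note that $\tau^{L/2}\le\ve$.
\end{proof}

\subsection{Transport by the averaged flow}
For $0\le k\le n$ let $H_k=\bar\theta(t-\ve k,\cdot)$ and $\bar\theta_k=\bar\theta(\ve k,\theta^*)$. Since $\bar\omega'$ is Lipschitz, the derivative
\begin{equation}\label{eq:Hprime}
H_k'(\theta)=\exp\int_0^{t-\ve k}\bar\omega'(\bar\theta(r,\theta))\,dr
\end{equation}
satisfies $c\le H_k'\le C$ and $\Lip H_k'\le C$. Define
\[
X_k=\frac{H_k(\theta_k)-\bar\theta(t,\theta^*)}\ve\quad(0\le k\le n),\qquad X_{n+1}=X .
\]
By the group property, $\ve X_{k+1}+\bar\theta(t,\theta^*)$ is the value of $H_k$ at the point
\[
\bar\theta\big(-\ve s_k,\ \theta_k+\ve s_k\,\omega(x_k,\theta_k)\big)=\theta_k+\ve s_k\,\ho(x_k,\theta_k)+\cO(\ve^2).
\]
Hence
\begin{equation}\label{eq:incr}
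X_{k+1}-X_k=s_kH_k'(\theta_k)\,\ho(x_k,\theta_k)+\cO(\ve),\qquad0\le k\le n .
\end{equation}
As $|X_0|\le C$, it follows that $|X_k|\le C(k+1)$. In particular $\ve|X_k|\le C_0$ for some constant $C_0$. The only further a priori bound we need comes from the second moment.

\begin{lem}\label{lem:moment}
For $0\le k\le n$ we have $\bE_\mu|\theta_k-\bar\theta_k|\le C\ve L\sqrt n$.
\end{lem}
\begin{proof}
Let $\chi(u)=\max\{-C_0,\min\{u,C_0\}\}$. For $k<n$, \eqref{eq:incr} gives
\begin{gather*}
X_{k+1}^2-X_k^2=2\ve^{-1}A(x_k,\theta_k)+\cO(1),\\
A(x,\theta)=\chi\big(H_k(\theta)-\bar\theta(t,\theta^*)\big)H_k'(\theta)\,\ho(x,\theta).
\end{gather*}
Here $\|A\|\le C$ and $\langle A\rangle_0=0$. For $k\ge L$, Lemma~\ref{lem:equil} with $H=0$ yields $\bE_\mu(X_{k+1}^2-X_k^2)\le CL^2$. For $k\le L$ we have $X_k^2\le CL^2$. Thus $\bE_\mu X_k^2\le CL^2n$ for all $k\le n$. Finally, $\ve X_k=H_k(\theta_k)-H_k(\bar\theta_k)$, so $|\theta_k-\bar\theta_k|\le C\ve|X_k|$.
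\end{proof}

\subsection{The scalar recursion}
\begin{proof}[\bf Proof of Proposition~\ref{prop:small}]
We first take $\sigma_0$ so small that Lemma~\ref{lem:equil} applies to $H=\sigma H_k$, and we will decrease it finitely many times. Put $\phi_k=\bE_\mu e^{i\sigma X_k}$, so that $\phi_0=1+\cO(|\sigma|)$ and $\phi_{n+1}=\phi(\sigma)$.

\emph{Step 1: one iteration.} By \eqref{eq:incr},
\begin{gather*}
\phi_{k+1}-\phi_k=\bE_\mu\big[e^{i\sigma X_k}A_k(x_k,\theta_k)\big]+\cO(|\sigma|\ve),\\
A_k(x,\theta)=e^{is_k\sigma H_k'(\theta)\ho(x,\theta)}-1 .
\end{gather*}
The essential point is that $\|A_k\|\le C|\sigma|$. In the notation of Lemma~\ref{lem:pert}(c),
\[
\langle A_k\rangle_{\sigma H_k}(\theta)=\Lambda_{s_k}(\theta,\sigma H_k'(\theta))-1,
\]
and by that lemma this function of $\theta$ has Lipschitz constant at most $C\sigma^2$. Now $e^{i\sigma X_k}$ equals $e^{i\sigma H_k(\theta_k)/\ve}$ up to a constant of modulus one. So Lemma~\ref{lem:equil} allows us to replace $A_k(x_k,\theta_k)$ by $\langle A_k\rangle_{\sigma H_k}(\theta_k)$, and Lemma~\ref{lem:moment} then allows us to replace $\theta_k$ by $\bar\theta_k$ in this average. With $\gamma_k=\Lambda_{s_k}(\bar\theta_k,\sigma H_k'(\bar\theta_k))$, we obtain
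\begin{equation}\label{eq:rec}
\phi_{k+1}=\gamma_k\phi_k+\cO\big(|\sigma|\tau^{k/2}+|\sigma|\ve L^2+\sigma^2\ve L\sqrt n\big),\qquad0\le k\le n .
\end{equation}

\emph{Step 2: solving the recursion.} By Lemma~\ref{lem:pert}(c),(d), we have $\gamma_n=e^{\cO(\sigma^2)}$ and, for $k<n$,
\[
\gamma_k=e^{-v_k\sigma^2/2+\cO(|\sigma|^3)},\qquad v_k=H_k'(\bar\theta_k)^2D(\bar\theta_k)\ge c .
\]
By \eqref{eq:Hprime}, $v_k$ is the value at $u=\ve k$ of the Lipschitz integrand in \eqref{eq:variance}. Hence $\sum_{k<n}v_k=V+\cO(1)$ and
\[
\gamma_0\cdots\gamma_n=e^{-V\sigma^2/2+\cO(\sigma^2+n|\sigma|^3)} .
\]
Recall that $V\ge cn$. For small $\sigma_0$, the inequality $|e^w-1|\le|w|e^{|w|}$ gives
\[
\big|\phi_0\gamma_0\cdots\gamma_n-e^{-V\sigma^2/2}\big|\le C(|\sigma|+n|\sigma|^3)e^{-2cn\sigma^2}\le C|\sigma|e^{-cn\sigma^2}.
\]
The error made at step $k$ of \eqref{eq:rec} enters $\phi_{n+1}$ multiplied by $\gamma_{k+1}\cdots\gamma_n$, which has modulus at most $Ce^{-c(n-k)\sigma^2}$. For small $\sigma_0$,
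\[
\sum_{k=0}^ne^{-c(n-k)\sigma^2}\tau^{k/2}\le Ce^{-cn\sigma^2},\qquad
\sum_{k=0}^ne^{-c(n-k)\sigma^2}\le C\min\Big\{n,\frac1{\sigma^2}\Big\}\le\frac{C\sqrt n}{|\sigma|}.
\]
Summing the errors, we conclude that
\begin{equation}\label{eq:first}
\big|\phi(\sigma)-e^{-V\sigma^2/2}\big|\le C|\sigma|e^{-cn\sigma^2}+C\ve L^2\sqrt n .
\end{equation}

\emph{Step 3: discarding the remote past.} Let $m=\lceil L/\sigma^2\rceil$. If $n\le m$, then $\sqrt n\le C\sqrt L/|\sigma|$, and \eqref{eq:first} proves the proposition. Suppose that $n>m$, so that $|\sigma|^{-1}\le\sqrt n$. The law of $(x_{n-m},\theta_{n-m})$ is a standard family. Apply \eqref{eq:first} to each of its pairs, with initial value $G(a)$ and time $\ve(m+s)$. Taking moduli and averaging over the pairs gives
\[
|\phi(\sigma)|\le Ce^{-cm\sigma^2}+C\ve L^2\sqrt m\le Ce^{-cL}+C\ve L^{5/2}|\sigma|^{-1}.
\]
Since also $e^{-V\sigma^2/2}\le e^{-cL}\le\ve$, the proposition follows.
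\end{proof}

\appendix
\section{Spectral theory for transfer operators}\label{app:spec}
The material of this appendix is standard. Write $\cL_\theta=\cL_{\theta,0}$. Differentiating the identity $\int B\,\cL_\theta u=\int B\circ f_\theta\cdot u$ gives
\[
\partial_\theta\cL_\theta u=-\big(\cL_\theta(u\,\partial_\theta f)\big)' .
\]
Thus $\cL_\theta:\cC^r\to\cC^{r-1}$ is a Lipschitz function of $\theta$ for $r=1,2,3$. We quote the spectral gap in the following form. There is $\tau_0\in(0,1)$ such that, for all $\theta$, all $k\ge0$ and $r=1,2,3$,
\begin{equation}\label{eq:gap}
\Big\|\cL_\theta^ku-h_\theta\int_\bT u\Big\|_{\cC^r}\le C\tau_0^k\|u\|_{\cC^r},\qquad\|h_\theta\|_{\cC^3}\le C,\qquad h_\theta\ge c .
\end{equation}
For a single $\cC^4$ expanding map see \cite[Chapter 2]{Bal}. The constants are locally uniform in $\theta$ by \cite{KL}, applied to the pair of spaces $\cC^r\subset\cC^{r-1}$, and hence uniform by compactness.

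\begin{lem}\label{lem:response}
The function $\bar\omega$ is differentiable and $\bar\omega'$ is Lipschitz.
\end{lem}
\begin{proof}
Let $\cR_\theta=(1-\cL_\theta)^{-1}$, acting on functions of zero integral. By \eqref{eq:gap} it is uniformly bounded on $\cC^1$ and on $\cC^2$. We have
\[
\cR_{\theta'}-\cR_\theta=\cR_{\theta'}(\cL_{\theta'}-\cL_\theta)\cR_\theta,\qquad h_{\theta'}-h_\theta=\cR_{\theta'}(\cL_{\theta'}-\cL_\theta)h_\theta .
\]
So $\cR_\theta:\cC^2\to\cC^1$ and $h_\theta\in\cC^2$ are Lipschitz in $\theta$. It follows that $\cL_\theta(h_\theta\,\partial_\theta f)$ is bounded in $\cC^3$ and Lipschitz in $\theta$ with values in $\cC^2$. Dividing the second identity by $\theta'-\theta$ and passing to the limit in $\cC^1$, we find
\[
\partial_\theta h_\theta=-\cR_\theta\big[\big(\cL_\theta(h_\theta\,\partial_\theta f)\big)'\big].
\]
By the above, this is Lipschitz in $\theta$ with values in $\cC^1$, and the lemma follows.
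\end{proof}

\begin{lem}\label{lem:pert}
There are $\sigma_1>0$, $\tau\in(0,1)$ and, for $|\sigma|\le\sigma_1$, eigenfunctions $h_{\theta,\sigma}$ of $\cL_{\theta,\sigma}$, with $\int_\bT h_{\theta,\sigma}=1$ and $h_{\theta,0}=h_\theta$, such that the following holds.
\begin{itemize}
\item[(a)] The map $(\theta,\sigma)\mapsto h_{\theta,\sigma}\in\cC^1$ is bounded and Lipschitz.
\item[(b)] For all $k\ge0$, $\big\|\cL_{\theta,\sigma}^ku-h_{\theta,\sigma}\int_\bT\cL_{\theta,\sigma}^ku\big\|_\infty\le C\tau^k\|u\|_{\cC^1}$.
\item[(c)] For $s\in[0,1]$, the function $\Lambda_s(\theta,\sigma)=\int_\bT e^{is\sigma\ho(x,\theta)}h_{\theta,\sigma}(x)\,dx$ satisfies
\[
|\Lambda_s-1|\le C\sigma^2,\qquad|\partial_\sigma\Lambda_s|\le C|\sigma|,\qquad\Lip\Lambda_s(\cdot,\sigma)\le C\sigma^2 .
\]
\item[(d)] $\Lambda_1(\theta,\sigma)=1-D(\theta)\sigma^2/2+\cO(|\sigma|^3)$. Moreover, $D$ is Lipschitz and $D\ge c$.
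\end{itemize}
\end{lem}
\begin{proof}
Allow $\sigma$ to be complex. On $\cC^1$ and on $\cC^2$ the operator $\cL_{\theta,\sigma}$ is analytic in $\sigma$ and equals $\cL_\theta+\cO(|\sigma|)$. Fix $\tau\in(\tau_0,1)$. By \eqref{eq:gap} and a Neumann series, $(\zeta-\cL_{\theta,\sigma})^{-1}$ is uniformly bounded on both spaces for
\[
|\zeta|\ge\tau,\qquad|\zeta-1|\ge(1-\tau)/2,\qquad|\sigma|\le2\sigma_1,
\]
provided $\sigma_1$ is small. Integrating it around the circle $|\zeta-1|=(1-\tau)/2$ gives a rank one spectral projector $\Pi_{\theta,\sigma}$, analytic in $\sigma$. Integrating around $|\zeta|=\tau$ gives $\|\cL^k_{\theta,\sigma}(1-\Pi_{\theta,\sigma})\|_{\cC^1}\le C\tau^k$. By the resolvent identity, $\Pi_{\theta,\sigma}:\cC^2\to\cC^1$ is Lipschitz in $\theta$. Since $\int\Pi_{\theta,\sigma}1=1+\cO(|\sigma|)$, for small $\sigma_1$ we can set $h_{\theta,\sigma}=\Pi_{\theta,\sigma}1/\int\Pi_{\theta,\sigma}1$. This proves (a). It also proves (b), because $u\mapsto u-h_{\theta,\sigma}\int u$ annihilates the range of $\Pi_{\theta,\sigma}$.

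The function $\Lambda_s-1=\int(e^{is\sigma\ho}-1)h_{\theta,\sigma}$ vanishes to second order at $\sigma=0$, since $\int\ho h_\theta=0$. Hence $(\Lambda_s-1)/\sigma^2$ is analytic in $\sigma$. It is bounded and Lipschitz in $\theta$ for $|\sigma|=2\sigma_1$, and so also for $|\sigma|\le2\sigma_1$, by the maximum principle. Together with Cauchy's estimate, this gives (c).

Finally, $\Lambda_1=\int\cL_{\theta,\sigma}h_{\theta,\sigma}$ is the eigenvalue of $h_{\theta,\sigma}$. Differentiating the eigenvalue equation at $\sigma=0$ gives $\partial_\sigma h_{\theta,\sigma}|_{\sigma=0}=i\psi h_\theta$, where $\psi=h_\theta^{-1}\sum_{k\ge1}\cL_\theta^k(\ho h_\theta)\in\cC^1$. The coefficient of $\sigma^2$ in $\Lambda_1$ is therefore
\[
-\tfrac12\int_\bT(\ho^2+2\ho\psi)h_\theta=-\tfrac12D(\theta),
\]
and $D$ is Lipschitz by (c). Since $\cL_\theta((\ho+\psi)h_\theta)=\psi h_\theta$, expanding the square gives Gordin's formula $D(\theta)=\int(\ho+\psi-\psi\circ f_\theta)^2h_\theta$. Thus $D>0$ by (A1), and $D\ge c$ by compactness.
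\end{proof}

\section{A weak Dolgopyat inequality}\label{app:dolgo}
We obtain cancellation between two inverse branches, as in \cite{Do1}, and spread it by the mixing of the untwisted operator, in the spirit of \cite{Do2}. The link between (A1) and the existence of suitable branches is well known, see \cite[Proposition 7.4]{AGY}. Recall that $\|u\|_\sigma=\|u\|_\infty+\|u'\|_\infty/|\sigma|$.

\begin{lem}\label{lem:dolgo}
For each $\sigma_0>0$ there are $C,c>0$ such that, for all $\theta$, all real $\sigma$ with $|\sigma|\ge\sigma_0$ and all $k\ge0$,
\[
\|\cL_{\theta,\sigma}^k\|_\sigma\le Ce^{-ck/\log(2+|\sigma|)} .
\]
\end{lem}
\begin{proof}
By periodicity we may take $\theta\in[0,1]$, and we drop it from the notation. Let $d\ge2$ be the degree of $f$. It suffices to prove the bound for $P_\sigma u=h^{-1}\cL_\sigma(hu)$. Using the inverse of the lift $f:\bR\to\bR$, define on $\bR$
\[
S_k=\sum_{j=1}^k\ho\circ f^{-j},\qquad p_k=\frac{(f^{-k})'\cdot h\circ f^{-k}}h,\qquad u_k=e^{i\sigma S_k}\,u\circ f^{-k}.
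\]
Then, for every $x\in\bR$,
\[
P_\sigma^ku(x)=\sum_{j=0}^{d^k-1}p_k(x+j)\,u_k(x+j),\qquad\sum_{j=0}^{d^k-1}p_k(x+j)=1 .
\]
Since $0<(f^{-j})'\le\lambda^{-j}$, we have $|S_k'|\le C$ and $|p_k'|\le Cp_k$. So there is a constant $K\ge1$ such that, for all $k$,
\begin{equation}\label{eq:LY}
\|P_\sigma^ku\|_\infty\le\|u\|_\infty,\qquad\|(P_\sigma^ku)'\|_\infty\le\lambda^{-k}\|u'\|_\infty+K|\sigma|\,\|u\|_\infty .
\end{equation}
Let $\cB=\{u\in\cC^1(\bT,\bC):\|u\|_\infty\le1,\ \|u'\|_\infty\le4K|\sigma|\}$. This is the unit ball of a norm uniformly equivalent to $\|\cdot\|_\sigma$. In view of \eqref{eq:LY}, it is enough to show that $P_\sigma^N\cB\subset(1-c)\cB$ for some $N\le C\log(2+|\sigma|)$.

\emph{Step 1: the use of \textup{(A1)}.} The series $U=\sum_{j\ge1}(\ho\circ f^{-j})'$ converges uniformly, so $U$ is bounded and jointly continuous in $(x,\theta)$. It satisfies $U=S_k'+\cO(\lambda^{-k})$ and
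\[
f'\cdot U\circ f=\ho'+U .
\]
Suppose that $U$ were $1$-periodic. Integrating over $[0,1]$ would give $d\int_0^1U=\int_0^1U$, so $U$ would have a periodic primitive $\psi$. Then $\ho+\psi-\psi\circ f$ would be constant, contrary to (A1). Hence $\Psi=U(\cdot+1)-U$ is not identically zero, and there is a real function $\varphi\in\cC^1(\bR)$, supported in an interval $J$ of length one, with $\int\varphi\Psi>2$. The same $\varphi$ works for nearby $\theta$. By compactness finitely many such functions suffice, so we may assume $\|\varphi\|_{\cC^1}\le C$.

\emph{Step 2: cancellation on average.} Let $u\in\cB$ and $w(x)=u_k(x+1)\overline{u_k(x)}$. Then $|w|\le1$ and $w'=i\sigma\Psi w+\cO(|\sigma|\lambda^{-k})$. Write $\Psi=\Psi(1-w)+\Psi w$ and integrate the second term by parts:
\[
2<\int\varphi\Psi=\int\Big(\varphi\Psi+\frac{\varphi'}{i\sigma}\Big)(1-w)+\cO(\lambda^{-k}).
\]
Fix $k\ge1$, independently of $\theta$, $\sigma$ and $u$, so that the error term has modulus at most $1$. Then $\int_J|1-w|\ge c$. Since $|1-w|^2\le2(1-\Re w)$, also $\int_J(1-\Re w)\ge c$. Now
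\[
1-|P_\sigma^ku(x)|^2=\sum_{j,l}p_k(x+j)\,p_k(x+l)\Big(1-\Re\big[u_k(x+j)\overline{u_k(x+l)}\big]\Big).
\]
All the terms are nonnegative. As $k$ is fixed, the one with $(j,l)=(1,0)$ is at least $c(1-\Re w(x))$. Integrating over $J$ against $h$, we obtain a constant $c_0\in(0,1)$ such that
\[
\int_\bT|P_\sigma^ku|^2h\le1-c_0 .
\]

\emph{Step 3: cancellation everywhere.} By \eqref{eq:LY}, the function $|P_\sigma^ku|^2$ has $\cC^1$ norm at most $C|\sigma|$. For $N\ge k$, the Cauchy--Schwarz inequality and \eqref{eq:gap} give
\[
|P_\sigma^Nu|^2\le P_0^{N-k}\big(|P_\sigma^ku|^2\big)\le1-c_0+C|\sigma|\tau_0^{N-k}.
\]
Choose $N\le C\log(2+|\sigma|)$ so that the last term is at most $c_0/2$ and $\lambda^{-N}\le1/4$. Then $\|P_\sigma^Nu\|_\infty\le1-c_0/4$, while $\|(P_\sigma^Nu)'\|_\infty\le2K|\sigma|$ by \eqref{eq:LY}. Hence $P_\sigma^Nu\in(1-c_0/4)\cB$.
\end{proof}

\begin{thebibliography}{99}
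\bibitem{An} D.~V. Anosov, \emph{Averaging in systems of ordinary differential equations with rapidly oscillating solutions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24} (1960), 721--742.
\bibitem{AGY} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 143--211.
\bibitem{Bak} V.~I. Bakhtin, \emph{Cram\'er asymptotics in the averaging method for systems with fast hyperbolic motions}, Proc. Steklov Inst. Math. \textbf{244} (2004), 58--79.
\bibitem{Bal} V. Baladi, \emph{Positive transfer operators and decay of correlations}, World Scientific, 2000.
\bibitem{CF} R. Castorrini and K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.
\bibitem{CL} R. Castorrini and C. Liverani, \emph{Quantitative statistical properties of two-dimensional partially hyperbolic systems}, Adv. Math. \textbf{409} (2022); arXiv:2007.05602.
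\bibitem{DFF} J. De Simoi, K. Fernando and N. Fleming-V\'azquez, \emph{Statistical properties of mostly expanding fast-slow partially hyperbolic systems}, arXiv:2511.13919.
\bibitem{DL2} J. De Simoi and C. Liverani, \emph{Statistical properties of mostly contracting fast-slow partially hyperbolic systems}, Invent. Math. \textbf{206} (2016), 147--227.
\bibitem{DL} J. De Simoi and C. Liverani, \emph{Limit theorems for fast-slow partially hyperbolic systems}, Invent. Math. \textbf{213} (2018), 811--1016; arXiv:1408.5453.
\bibitem{Do1} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. (2) \textbf{147} (1998), 357--390.
\bibitem{Do2} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 1097--1114.
\bibitem{Do3} D. Dolgopyat, \emph{Averaging and invariant measures}, Mosc. Math. J. \textbf{5} (2005), 537--576.
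\bibitem{DH} D. Dolgopyat and Y. Hafouta, \emph{Local limit theorems for expanding maps}, arXiv:2407.08690.
\bibitem{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{24} (1988), 73--98.
\bibitem{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.
\bibitem{Ki} Y. Kifer, \emph{Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging}, Mem. Amer. Math. Soc. \textbf{201} (2009), no.~944.
\bibitem{KY} L. Koralov and S. Yan, \emph{Local limit theorem for time-inhomogeneous functions of Markov processes}, arXiv:2308.00880.
\bibitem{Va} J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.
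\end{thebibliography}
\end{document}
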